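\documentclass[12pt]{amsart}
\usepackage{amssymb,longtable}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\ka}{\Bbbk}
\newcommand{\ks}{\Bbbk^{\mathrm s}}
\newcommand{\kk}{\overline{\Bbbk}}
\newcommand{\XX}{\overline X}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\CG}{\mathfrak C}
\newcommand{\DG}{\mathfrak D}
\newcommand{\AG}{\mathfrak A}
\newcommand{\SG}{\mathfrak S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
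\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title{Quotients of del Pezzo surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a del Pezzo surface over an arbitrary field $\ka$, and let $G$ be a finite group of automorphisms of $X$ such that $X/G$ has a smooth $\ka$-point. In each characteristic we find exactly the pairs $(K_X^2,G)$ for which $X/G$ can be non-$\ka$-rational. In characteristic zero this was done by Trepalin. We allow $\ka$ to be imperfect and its characteristic $p$ to divide $|G|$.

The quotient is always $\ka$-rational if $K_X^2\geqslant5$ or $|G|\geqslant9$. If $\ka$ is perfect and $p$ divides $|G|$, then it can be non-$\ka$-rational only if $K_X^2\leqslant|G|=p\leqslant3$. Over imperfect fields exactly four more cases appear, all in characteristic $2$.
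\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ka$ be a field of characteristic $p\geqslant0$. A surface is \emph{$\ka$-rational} if its function field is $\ka(x,y)$. Over an algebraically closed field, the criterion of Castelnuovo and Zariski shows that a quotient of a rational surface by a finite group is rational. Over other fields this is false, and rationality is governed by the following theorem.

\begin{theorem}[V.\,Iskovskikh, see {\cite{Isk79}, \cite[Chapter 4]{Isk96}}]\label{Isk}
Let $\ka$ be perfect. A minimal geometrically rational surface $S$ is $\ka$-rational exactly when $S(\ka)\ne\varnothing$ and $K_S^2\geqslant5$. A conic bundle over $\PP^1_\ka$ whose Brauer class is ramified at four or more geometric points is not $\ka$-rational.
\end{theorem}

For $p=0$, quotients of del Pezzo surfaces were studied by A.\,Trepalin in a series of papers that ends with \cite{Tr}. Let us call a pair $(d,G)$ \emph{exceptional over $\ka$} if $d\leqslant4$ and $G$ is either trivial or listed in the corresponding cell of Table~\ref{tab}.

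\begin{table}[h]
\caption{Nontrivial exceptional groups}\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline
Field & $d=4$ & $d=3$ & $d=2$ & $d=1$\\ \hline
$p\ne2,3$ & $\CG_2,\CG_2^2,\CG_4$ & $\CG_3$ & $\CG_2,\CG_3,\CG_2^2,\CG_4,\SG_3,\DG_8,Q_8$ & $\CG_2,\CG_3,\CG_6$\\ \hline
$p=3$ & $\CG_2,\CG_2^2,\CG_4$ & $\CG_3$ & $\CG_2,\CG_3,\CG_2^2,\CG_4,\DG_8,Q_8$ & $\CG_2,\CG_3$\\ \hline
$p=2$, perfect & none & $\CG_3$ & $\CG_2,\CG_3$ & $\CG_2,\CG_3$\\ \hline
$p=2$, imperfect & $\CG_2,\CG_4$ & $\CG_3$ & $\CG_2,\CG_3,\CG_2^2,\SG_3$ & $\CG_2,\CG_3$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}[{\cite[Theorem 1.8]{Tr}}]\label{Trep}
Let $p=0$, let $X$ be a del Pezzo surface of degree $d$, and let $G\subset\Aut_\ka(X)$ be finite. If $X/G$ has a smooth $\ka$-point and $(d,G)$ is not exceptional, then $X/G$ is $\ka$-rational.
\end{theorem}

Our main result removes all assumptions on the field, and is sharp in every characteristic.

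\begin{theorem}\label{main}
Let $\ka$ be any field, let $X$ be a del Pezzo surface of degree $d$ over $\ka$, and let $G\subset\Aut_\ka(X)$ be finite. If $X/G$ has a smooth $\ka$-point and $(d,G)$ is not exceptional over $\ka$, then $X/G$ is $\ka$-rational.

Conversely, fix $p$ and a row of Table~\ref{tab} that applies to $p$. Every exceptional pair of this row gives a non-rational quotient with a smooth point over some field of characteristic~$p$. For the first three rows this field can be chosen perfect.
\end{theorem}

\begin{corollary}\label{wild}
Let $\ka$ be perfect, and let $p$ divide $|G|$. If $X/G$ has a smooth $\ka$-point and is not $\ka$-rational, then $d\leqslant|G|=p\leqslant3$.
\end{corollary}

The next corollary is proved in \cite{Tr} for $p=0$.

\begin{corollary}\label{odd}
Let $\ka$ be perfect, and let $G$ be a group of $\ka$-automorphisms of $\ka(x,y)$ of odd order different from $3$. Then $\ka(x,y)^G$ is purely transcendental over $\ka$.
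\end{corollary}

The proof of Theorem~\ref{main} uses Theorem~\ref{Trep}. Matsusaka's theorem on specialization of ruledness transfers that theorem to all actions which lift to characteristic zero over a ring with residue field $\ka$. By a result of Serre this covers groups of order prime to $p$, so the main work concerns the other groups. For these we follow Trepalin's plan of dividing by a normal subgroup first, but we use equations in place of resolutions of wild quotient singularities. Groups with no convenient normal subgroup are descended to a finite field, where a theorem of Colliot-Th\'el\`ene reduces the question to Sylow subgroups. Facts about automorphisms in characteristic $p$ are taken from Dolgachev--Duncan \cite{DD18,DD19} and Dolgachev--Martin \cite{DM24,DM25}.

Section 2 contains the general tools. Section 3 treats the degrees $d\geqslant5$, and Sections 4--7 treat the degrees $4$, $3$, $2$ and $1$. In Section 8 we construct non-rational quotients, and in Section 9 we assemble the proofs.

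\begin{notation}
We write $\ks\subset\kk$ for the separable and algebraic closures of $\ka$, put $\XX=X\otimes\kk$, and denote $\ka$-birational equivalence by $\approx$. Del Pezzo surfaces are smooth, and $V=H^0(X,-K_X)$. The cyclic group of order $n$, the dihedral group of order $2n$, the symmetric and alternating groups, and the quaternion group are $\CG_n$, $\DG_{2n}$, $\SG_n$, $\AG_n$ and $Q_8$. A finite group is \emph{wild} if $p$ divides its order, and \emph{tame} otherwise. A \emph{transvection} is a unipotent linear map $g$ with $g-1$ of rank one. In Sections 2--7 we assume $p>0$, and $\Lambda$ is a Cohen ring of $\ka$. It is a complete discrete valuation ring of characteristic zero with residue field~$\ka$.
\end{notation}

\section{Preliminaries}

Over $\ks$ a del Pezzo surface is $\PP^1\times\PP^1$ or a blowup of $\PP^2$ at rational points \cite{Co}. So all surfaces that we consider are geometrically integral and $\ks$-unirational.

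\begin{definition}
A surface $Y$ is \emph{good} if $Y_K$ is $K$-rational for every extension $K/\ka$ such that $Y(K)$ is dense in $Y_K$.
\end{definition}

This property is birationally invariant and is preserved by field extensions. Quadrics are good. If $Y$ is \emph{ruled}, that is, $Y\approx C\times\PP^1_\ka$ for a regular projective curve $C$, then $C$ is a smooth conic by L\"uroth's theorem over $\ks$. By the Lang--Nishimura lemma such a $Y$ is $\ka$-rational once it has a smooth $\ka$-point. In particular, ruled surfaces are good.

\begin{theorem}[T.\,Matsusaka, see {\cite[IV.1.6]{Ko}}]\label{Mat}
Let $\mathcal Y$ be a smooth scheme with integral fibres over a complete discrete valuation ring. If the generic fibre is ruled over the fraction field, then the special fibre is ruled over the residue field.
\end{theorem}

\begin{lemma}\label{spec}
{\rm(i)} A good surface $Y$ with a smooth $\ka$-point is $\ka$-rational.

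{\rm(ii)} If a smooth family of surfaces over $\Lambda$ has good generic fibre, then its special fibre $Y$ is good.
\end{lemma}

\begin{proof}
(i) The $\ka((t))$-points of $Y$ are dense, so $Y$ is $\ka((t))$-rational. Theorem~\ref{Mat}, applied to the smooth locus of the constant family over $\ka[[t]]$, shows that $Y$ is ruled.

(ii) Let $Y(K)$ be dense, and extend $\Lambda$ to a complete discrete valuation ring with residue field $K$. The new generic fibre has a smooth point by Hensel's lemma, so it is rational by~(i). Hence $Y_K$ is ruled, and thus $K$-rational.
\end{proof}

Case (iv) of the next lemma is a twisted version of Hajja's theorem on monomial actions~\cite{Ha}.

\begin{lemma}\label{lift}
Let $X$ be a del Pezzo surface of degree $d$, and assume that $(d,G)$ is not exceptional in characteristic zero. Then $X/G$ is good in each of the following cases:
\begin{enumerate}
\item[(i)] the pair $(X,G)$ lifts to $\Lambda$;
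\item[(ii)] $G$ is tame;
\item[(iii)] $d\leqslant5$, and $H^1(X,T_X)^N=0$ for a tame normal subgroup $N\subset G$;
\item[(iv)] $X$ contains a $G$-invariant open subset $U$ with $U_{\ks}\cong\mathbb G_m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Divide by $G$ the open subset of the lift where $G$ acts freely, and apply Theorem~\ref{Trep} and Lemma~\ref{spec}(ii).

(ii) The pair lifts because $H^2(X,T_X)=H^2(X,\mathcal O_X)=0$, see \cite{Se}.

(iii) The lift of $(X,N)$ is unique up to a unique isomorphism, since $H^0(X,T_X)$ and $H^1(X,T_X)^N$ vanish. So each automorphism normalizing $N$ lifts uniquely.

(iv) Let $L/\ka$ be a finite Galois extension splitting $U$, let $\Lambda_L/\Lambda$ be the corresponding unramified extension, and put $\Pi=G\times\operatorname{Gal}(L/\ka)$. The pair $(U,G)$ is determined by the $\Pi$-module $L[U]^*$, which is an extension of a lattice $M$ by $L^*$. Write $M=F/M'$ with $F$ a free $\mathbb Z\Pi$-module of finite rank. The extension is induced by an equivariant map $M'\to L^*$. This map is a $\ka$-point of the $\Lambda$-group of multiplicative type whose character module is the module of coinvariants $M'_G$ modulo $p$-power torsion. That group is smooth, so the map lifts to $\Lambda_L^*$. Hence $(U,G)$ lifts to $\Lambda$. A finite subgroup of $\GL_2(\mathbb Z)$ preserves the fan of a del Pezzo surface of degree $6$ or $8$. This compactifies the generic fibre equivariantly, and we conclude as in (i).
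\end{proof}

\begin{remark}\label{rigid}
The vanishing in (iii) holds if $N$ contains an element $g$ of one of the following kinds: order $3$ or $5$ for $d=4$; order $5$ or class $A_2$ for $d=3$; order $7$ for $d=2$. Indeed, $\dim H^1(X,T_X)^g$ does not change when $(X,g)$ is lifted, and these pairs have no moduli in characteristic zero \cite[Chapters 6, 8, 9]{Do}.
\end{remark}

\begin{lemma}\label{ruled}
{\rm(i)} A nontrivial $p$-group $P$ of automorphisms of a smooth conic $C$ over a field $K\supset\ka$ has a unique geometric fixed point. Its image on $C/P$ is a $K$-point.

{\rm(ii)} Let the function field of a $G$-surface $X$ be the function field of a smooth conic $C$ over a $G$-stable subfield $K$. Assume that $C$ has a $G$-invariant $K$-point, or that a nontrivial normal $p$-subgroup of $G$ acts trivially on $K$. Then $X/G$ is ruled, hence good.
\end{lemma}

\begin{proof}
(i) Geometrically $P$ acts by translations of $\A^1$. The fixed scheme of a nontrivial $g\in P$ has length $2$, so for odd $p$ the fixed point is a $K$-point. For $p=2$ the element $g$ is a transvection of the plane of $C$. Then $C/\la g\ra$ is the pencil of lines through its centre, and the fixed point maps to its axis, which is defined over $K$.

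(ii) By (i) the second case reduces to the first. Let $G_0$ be the kernel of the action on $K$. The conic $C/G_0$ and its invariant point descend to $K^G$, so $\ka(X)^G=K^G(t)$.
\end{proof}

\begin{theorem}[J.-L.\,Colliot-Th\'el\`ene \cite{CT}]\label{CT}
A smooth projective geometrically rational surface $Y$ over a finite field $\F$ has an $\F$-point. If $\Br(Y_{\F'})=0$ for all finite extensions $\F'/\F$, then $Y$ is $\F$-rational.
\end{theorem}

\begin{lemma}\label{finite}
Let $G$ act on a del Pezzo surface $X$.

{\rm(i)} If $(\XX,G)$ can be defined over $\overline\F_p$ and the scheme-theoretic centralizer of $G$ in $\Aut(\XX)$ is trivial, then $(X,G)$ is defined over a finite subfield of $\ka$.

{\rm(ii)} Let $\ka$ be finite. If for each prime $\ell$ there is a subgroup $H\subset G$ of index prime to $\ell$ such that $X/H$ is good, then $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
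(i) The pair has no automorphisms, so it has a model $(X_0,G)$ over its finite field of moduli $\F$. The field $\F$ is fixed by $\Aut(\kk/\ka)$, so $\F\subset\ka$. The scheme of $G$-isomorphisms $X_0\otimes\ka\to X$ is a torsor under the trivial group.

(ii) A smooth projective model of $X/H$ is $\ka$-rational by Theorem~\ref{CT} and Lemma~\ref{spec}(i). So it has trivial Brauer group over each finite extension. By restriction and corestriction, the corresponding Brauer groups of a smooth projective model of $X/G$ are killed by $[G:H]$. Hence they vanish, and Theorem~\ref{CT} applies.
\end{proof}

\begin{theorem}[L.\,Dickson, see \cite{Fa}]\label{Dickson}
A wild subgroup of $\PGL_2(\kk)$ is conjugate to one of the following: a group $P\rtimes\CG_m$ of affine maps, where $P\ne1$ is the subgroup of translations and $m$ divides $|P|-1$; the group $\DG_{2n}$ with $n$ odd and $p=2$; the group $\AG_5$ with $p=3$; the group $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$ with $q\geqslant3$. A tame subgroup is cyclic, dihedral, $\AG_4$, $\SG_4$ or $\AG_5$.
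\end{theorem}

\begin{remark}\label{noscalar}
For odd $p$ each subgroup $\CG_2^2\subset\GL_2(\kk)$ contains $-1$. So for odd $p$ a finite subgroup of $\GL_2(\kk)$ without nontrivial scalars is cyclic, tame dihedral, or of the form $P\rtimes\CG_m$.
\end{remark}

\section{Del Pezzo surfaces of degree at least $5$}

\begin{proposition}\label{high}
If $X$ is a del Pezzo surface of degree $d\geqslant5$, then $X/G$ is good for every finite group $G\subset\Aut_\ka(X)$.
\end{proposition}

We argue by induction on $|G|$. In the next three lemmas $G$ is wild, and the proposition is assumed for smaller groups over all fields of characteristic $p$.

\begin{lemma}\label{affine}
If $G$ preserves a $\ka$-point or a $\ka$-line in $\PP^2_\ka$, then $\PP^2_\ka/G$ is good.
\end{lemma}

\begin{proof}
For a point, apply Lemma~\ref{ruled}(ii) to the pencil of lines through it. So we may assume that $G$ acts on $\A^2_\ka$ by affine maps and fixes no $\ka$-point of $\PP^2_\ka$.

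Suppose that the subgroup $T\subset G$ of translations is nontrivial. In suitable coordinates the quotient by one translation is $(x,y)\mapsto(x^p-x,y)$, and this map takes translations to translations. Thus $\A^2_\ka/T\cong\A^2_\ka$. The group $\Aut(\A^2_\ka)$ is an amalgam of the affine and triangular subgroups \cite{vdK}, so the finite group $G/T$ is conjugate into one of them. We use induction in the first case, and Lemma~\ref{ruled}(ii) in the second.

If $T=1$, then $G$ is an irreducible subgroup of $\GL_2(\ka)$ with $H^1(G,\ka^2)\ne0$. Irreducibility excludes nontrivial normal $p$-subgroups, and nonvanishing of $H^1$ excludes nontrivial tame normal subgroups. By Theorem~\ref{Dickson} and Remark~\ref{noscalar} we have $p=2$ and $G\cong\SL_2(\F_q)$ with $q\geqslant4$. Traces show that $\F_q\subset\ka$, so the linear action is conjugate over $\ka$ to the standard one. Since $H^1(G,\F_q^2)$ is one-dimensional \cite{CPS}, the affine action is defined over $\F_q$ after a translation and a scaling. Apply Lemma~\ref{finite}(ii) to the Sylow subgroups.
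\end{proof}

\begin{lemma}\label{nine}
If $d=9$, then $X/G$ is good.
\end{lemma}

\begin{proof}
Let $G$ be reducible over $\ks$. The $G$-fixed $\ks$-points do not span the plane, since $G$ is wild. If there are none, then there is a unique invariant $\ks$-line. In both cases we obtain an invariant point or line defined over $\ka$. So $X\cong\PP^2_\ka$, and Lemma~\ref{affine} applies.

Let $G$ be irreducible over $\ks$ but not over $\kk$. The matrices commuting with the lifts of $G$ form a cubic field extension of $\ks$, which contains these lifts. So $p=3$ and $G\subset L^*/\ka^*$. Here $L=\ka(\theta)$ lies in the central simple algebra of $X$, the element $\theta$ lifts a nontrivial $g\in G$, and $\theta^3\in\ka$. An open subset of $X$ is a torsor under $U=R_{L/\ka}\mathbb G_m/\mathbb G_m$. Put $D=\theta\,d/d\theta$. The homomorphism $U\to L/\ka\cong\mathbb G_a^2$ given by $f\mapsto Df/f$ has scheme-theoretic kernel $\{1,\theta,\theta^2\}$, because $D$ has distinct eigenvalues. Hence $X/\la g\ra\approx\A^2_\ka$, with $G/\la g\ra$ acting by translations, and we use induction.

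Let $G$ be irreducible over $\kk$. If a nontrivial normal subgroup is reducible, then by Clifford's theorem it is tame and has exactly three fixed points. Lemma~\ref{lift}(iv) applies to the complement of their triangle. Otherwise $G$ has trivial centre. A nontrivial point or tangent vector of the centralizer of $G$ would give a non-scalar matrix $c$ with $gcg^{-1}=\chi(g)c$ or $gcg^{-1}=c+\chi(g)$. The kernel of $\chi$ is reducible, hence trivial, so $G$ would be abelian. Thus the centralizer is trivial. Irreducible representations of the preimage of $G$ in $\SL_3(\kk)$ are defined over $\overline\F_p$. So Lemma~\ref{finite} applies, with $H$ a Sylow subgroup.
\end{proof}

\begin{lemma}\label{eight}
If $\XX\cong\PP^1\times\PP^1$, then $X/G$ is good.
\end{lemma}

\begin{proof}
Let $G^0\subset G$ be the subgroup preserving both rulings. The product of the kernels of its actions on the factors is normal in $G$, and the quotient by it is a form of $\PP^1\times\PP^1$. So we may assume that $G^0$ acts faithfully on each factor. If $G^0=1$, then $X/G$ is a form of $\PP^2$. If $G^0$ has a nontrivial tame cyclic characteristic subgroup, then Lemma~\ref{lift}(iv) applies to the complement of the four fibres through its fixed points. By Theorem~\ref{Dickson} three cases remain.

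\emph{Case 1: $G^0=P\rtimes\CG_m$, and $p$ is odd or $m>1$.} The unique fixed point of $P$ is defined over $\ks$, since on each factor it is a double root of a quadratic form with $p$ odd, or a fixed point of a tame element. So it is a $\ka$-point. Projection from it reduces us to Lemma~\ref{affine}.

\emph{Case 2: $p=2$ and $G^0=P$.} Take an involution $g\in P$ that is central in $G$. Over $\ks$ we can write it as $x_i\mapsto a_i/x_i$ for $i=1,2$. The functions on the $i$-th factor with poles bounded by the fixed divisor of $g$ are spanned by
$$1,\qquad t_i=x_i/(x_i^2+a_i),\qquad w_i=a_i/(x_i^2+a_i).$$
Over $\kk$ this space is $\la1,\xi,\xi^2\ra$, where $\xi$ is a coordinate translated by $P$. So $P$ adds constants to these functions. The $g$-invariant part $\la1,t_1,t_2,w=w_1+w_2\ra$ of the sum of the two spaces is $G$-stable and defined over $\ka$. It maps $X/\la g\ra$ birationally onto a quadric $Q\subset\A^3_\ka$, given over $\ks$ by
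$$w^2+w=a_1t_1^2+a_2t_2^2.$$
The group $G/\la g\ra$ acts by affine maps, and $P/\la g\ra$ acts by translations. If $G=\la g\ra$, we are done. If $Q$ is a cylinder over $\ka$, we use Lemma~\ref{ruled}(ii). This covers the case $P=\la g\ra\ne G$, since then we can take $a_1=a_2$, and the direction of the cylinder is unique. If $P\ne\la g\ra$, take a nontrivial translation $h$ that is central in $G/\la g\ra$. Unless $Q$ is a cylinder, the projection along $h$ identifies $Q/\la h\ra$ with $\A^2_\ka$ equivariantly, and we use induction.

\emph{Case 3: $G^0$ is $\AG_5$ with $p=3$, or $\PSL_2(\F_q)$, or $\PGL_2(\F_q)$.} These groups have trivial scheme-theoretic centralizer and finite normalizer in $\PGL_2$. So $(\XX,G)$ is defined over $\overline\F_p$, and Lemma~\ref{finite} applies unless $G$ is centralized by an involution $\tau$ exchanging the rulings. Such a $\tau$ is unique and defined over $\ka$. The surface $X$ is then the twist of $\Delta\times\Delta$ by a quadratic character acting through $\tau$, where $\Delta$ is the fixed curve of $\tau$. The function $\operatorname{tr}^2/\det$ shows that $\ka$ contains $\F_9$ or $\F_q$, respectively. As $(\Delta,G^0)$ has no automorphisms, it is the standard action on $\PP^1_\ka$. In the case of $\AG_5$ we have $G\subset\AG_5\times\la\tau\ra$. The icosahedral action and the character lift to $\Lambda$, so Lemma~\ref{lift}(i) applies.

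In the other cases $\PSL_2(\F_q)\subset G\subset\PGL_2(\F_q)\times\la\tau\ra$. Represent two distinct points of $\PP^1$ by vectors $v,w$ with determinant $[v,w]=1$, up to $(v,w)\mapsto(\lambda v,\lambda^{-1}w)$. By Lang's theorem the $\SL_2(\F_q)$-invariant functions of $v,w$ are generated by
$$a=[v,v^{(q)}],\quad b=[v,w^{(q)}],\quad c=[w,v^{(q)}],\quad e=[w,w^{(q)}],\qquad ae-bc=1.$$
Write $(q-1)/(q+1)=i/j$ in lowest terms. The functions of weight zero are generated by $s=ae$ and $m=a^ib^j$. The involution $\tau\colon(v,w)\mapsto(w,-v)$ fixes $s$, and $m\cdot\tau m=s^i(1-s)^j$. The group $\PGL_2(\F_q)$ fixes $s$ and sends $m$ to $\pm m$. Dividing $m$ by $s^{\lfloor i/2\rfloor}(1-s)^{\lfloor j/2\rfloor}$, we make $m\cdot\tau m$ equal to $s$, $1-s$ or $s(1-s)$. This is a smooth quadric with a linear action. It stays so after the twist, and we use induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{high}]
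Tame groups, the case $d=5$ and the case $d=6$ are covered by parts (ii), (iii) and (iv) of Lemma~\ref{lift}. Any other surface is a form of $\PP^1\times\PP^1$ or contracts equivariantly to a form of $\PP^2$. Apply Lemmas~\ref{nine} and~\ref{eight}.
\end{proof}

Thus $X/G$ is good as soon as, for some normal subgroup $N$, the surface $X/N$ is $G/N$-birational to a plane or a smooth quadric with a projective action. We use this below without comment.

\begin{corollary}\label{invol}
Let $p\ne2$, and let a finite group $H\subset\GL_4(\ka)$ act faithfully on a geometrically integral cubic surface $S$. If $H$ has a central involution $\tau$, then $S/H$ is good.
\end{corollary}

\begin{proof}
Order the eigenspaces $V_1,V_2$ of $\tau$ so that the equation of $S$ is $F_{3,0}+F_{1,2}$, with the indicated bidegrees. If both terms are nonzero, then a general line joining $\PP(V_1)$ and $\PP(V_2)$ meets $S\setminus\PP(V_2)$ in one $\tau$-orbit. So $S/\la\tau\ra\approx\PP(V_1)\times\PP(V_2)$ equivariantly. Otherwise $S$ is ruled by such lines, and Lemma~\ref{ruled}(ii) applies.
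\end{proof}

\section{Del Pezzo surfaces of degree $4$}

We use the following facts from \cite[Section 3]{DD19} and \cite{DD18}. The group $\Aut(\XX)\subset W(D_5)=\CG_2^4\rtimes\SG_5$ contains $\CG_2^4$, which permutes the sixteen lines simply transitively. Its image in $\SG_5$ is the stabilizer of five points in $\PGL_2(\kk)$. These points correspond to the five pairs of conic pencils on $\XX$, and $\CG_2^4$ is the module of their even subsets. The quotient by the involution given by a four-element subset is a smooth quadric. If $p\ne2$, then $\XX$ has diagonal equations, and $\XX/\CG_2^4\cong\PP^2$.

If $p=2$, then the radicals of the polar forms of the quadrics through $X$ span a plane $\Pi=\{y_1=y_2=0\}$ defined over $\ka$. In coordinates $x_1,x_2,x_3,y_1,y_2$ these quadrics have no terms $x_ix_j$ with $i\ne j$. The group $\CG_2^4$ fixes $y_1,y_2$ and adds linear forms in $y_1,y_2$ to the $x_i$. The plane $\Pi$ meets $\XX$ in a single point $o$, which lies on no line, and $\Pi$ is the tangent plane at $o$. If $\ka$ is perfect, then $o$ is a $\ka$-point.

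\begin{proposition}\label{DP4}
Let $d=4$, and let $G$ be wild. If $X/G$ is not good, then $p=2$, the group $G$ is $\CG_2$ or $\CG_4$, and $G$ fixes no $\ka$-point outside the lines. In particular, $\ka$ is imperfect.
\end{proposition}

Put $N=G\cap\CG_2^4$ and $H=G/N$.

\begin{lemma}\label{DP4N}
Let $p=2$. Then $X/G$ is good if $|N|\geqslant4$, or if $N\ne1$ and $G$ fixes a $\ka$-point outside the lines.
\end{lemma}

\begin{proof}
In the second case, blow up the point. We get a cubic surface with an invariant line, hence a conic bundle. Its five singular fibres correspond to the five pairs of conic pencils. So $N$ acts trivially on the base, and Lemma~\ref{ruled}(ii) applies.

In the first case put $K=\ka(y_2/y_1)$. The generic hyperplane section through $\Pi$ is a quartic curve $C\subset\A^3_K$. It is geometrically integral, being birational over $\kk K$ to the generic conic on the blowup of $o$. It has equations $\phi_i(x)=c_i$ for $i=1,2$, with $\phi_i$ additive, and $N$ acts by translations. Choose linear coordinates such that some $g\in N$ translates by $(0,0,1)$. Then $\phi_i=\lambda_i(x_3^2+x_3)+\psi_i(x_1,x_2)$, and some $\lambda_i$ is nonzero. Eliminating $x_3^2+x_3$, we see that $C/\la g\ra$ is a line or a smooth conic, with one geometric point at infinity. By Lemma~\ref{ruled}(i) for $N/\la g\ra$, the point at infinity of $C/N$ is a $K$-point. It is $G$-invariant, so Lemma~\ref{ruled}(ii) applies.
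\end{proof}

\begin{proof}[Proof of Proposition~\ref{DP4}]
An element of order $p$ in $\PGL_2(\kk)$ has only one fixed point. Hence $p\ne3$. For $p=2$ it follows that $H\subset\AG_5$, as $\PGL_2(\kk)$ has no elements of order $4$. For $p=5$ the five points are $\A^1(\F_5)$, so $\CG_5$ is normal in $H$, and $N$ is $\CG_2^4$ or trivial. In the first case $X/N$ is a form of $\PP^2$. In the second case the unique $\CG_5$-invariant line can be contracted, and Proposition~\ref{high} applies.

Let $p=2$. An involution $h\in G\setminus N$ is conjugate in $W(D_5)$ to $(12)(34)$. In the usual basis it preserves exactly two conic pencils, $|L-E_5|$ and $|2L-E_1-\ldots-E_4|$. It acts nontrivially on the base of the first, and trivially on the base of the second. So the second pencil is defined over $\ka$ and is preserved by the centralizer of $h$. By Lemma~\ref{ruled}(ii), the quotient is good if $h$ is central. The same holds if $N=1$ and $G\cong\AG_4$, because $\AG_4$ preserves this pair of pencils and has no subgroup of index $2$.

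If $N=1$, the remaining groups are $\SG_3$, $\DG_{10}$ and $\AG_5$. The first two are covered by Remark~\ref{rigid}. The module $\CG_2^4$ is free over the Sylow $2$-subgroup of $\AG_5$ and has no $\AG_5$-invariants. So $\AG_5$ preserves a unique line, which we contract.

By Lemma~\ref{DP4N} it remains to treat $|N|=2$. If $N$ is given by a four-element subset, then $X/N$ is a smooth quadric. Otherwise $H$ preserves a pair of points, so $H\subset\SG_3$. If $3$ divides $|H|$, then $G$ has a normal subgroup $\CG_3$, and Remark~\ref{rigid} applies. If $G\cong\CG_2^2$, then there is a central $h$ as above. So $G$ is $\CG_2$ or $\CG_4$, and Lemma~\ref{DP4N} gives the last assertions.
\end{proof}

\section{Del Pezzo surfaces of degree $3$}

We recall some facts from \cite{DD19}. An automorphism of prime order has class $4A_1$, $2A_1$, $3A_2$, $2A_2$, $A_2$ or $A_4$ in $W(E_6)$. The traces of the first four classes on $K_X^\perp$ are $-2$, $2$, $-3$ and $0$. The class $A_4$ does not occur for $p=5$, and $A_2$ does not occur for $p=3$. There is at most one surface $\XX$ with an automorphism of order $5$. An element of class $4A_1$ or $3A_2$ generates the Galois group of a linear projection to $\PP^2$. So $X/G$ is good if such an element generates a normal subgroup. An element of class $2A_2$ permutes three of four suitable coordinates cyclically.

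\begin{proposition}\label{DP3}
If $d=3$ and $|G|\ne1,3$, then $X/G$ is good.
\end{proposition}

\begin{remark}\label{inv3}
Let $p=3$, and let $g$ act by $(y,z)\mapsto(y+1,z+2y+1)$. The ring of invariants is generated by $v=y^3-y$ and $r=z-y^2$. The norm of $z$ is $n=v^2+r(r+1)^2$. The invariants of degree at most $4$ are spanned by $1,r,v,n,r^2$, which have degrees $0,2,3,3,4$. An affine map normalizing $\la g\ra$ sends $y$ to $\pm y+c$. Hence it sends $v$ to $\pm v+c'$ and adds an invariant affine function to $r$. The same holds in the presence of a further invariant coordinate $t$.
\end{remark}

\begin{lemma}\label{DP3two}
If $G$ is wild and has a minimal normal subgroup $N$ that is a $2$-group, then $X/G$ is good.
\end{lemma}

\begin{proof}
By Proposition~\ref{DP4} we may assume that $G$ preserves no $\ka$-line on $X$. We may also assume that $G$ has no central element of class $4A_1$. A group $\CG_2^2$ preserves one of the $27$ lines, so it has invariants in $K_X^\perp$. By the trace formula its involutions are not all of class $4A_1$. So $N$ contains elements of class $2A_1$, and is generated by them.

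Such an element $g$ is conjugate to $(12)(34)\in\SG_6$. It preserves seven lines, exactly one of which, $\ell_g$, meets the other six. It also preserves all five singular fibres of the conic bundle given by $\ell_g$. The lines $\ell_g$ for $g\in N$ are defined over $\ka$ and are $N$-invariant. So they meet pairwise and lie in a plane. By our assumption there are three of them, $\ell_1,\ell_2,\ell_3$, and $G$ permutes them transitively.

The stabilizer of all three lines is $W(D_4)$. Its elements preserving the singular fibres given by $\ell_i$ form a normal $2$-subgroup. So $N$ lies in the largest normal $2$-subgroup of $W(D_4)$, which is extraspecial of order $32$. Its centre has class $4A_1$ and commutes with $G$, so it is not contained in $N$. Hence $N=\{1,g_1,g_2,g_3\}$ with $\ell_{g_i}=\ell_i$. The group $G$ acts by affine maps on the complement of the plane of the $\ell_i$. The conic bundles are given by affine functions $y_i$ with $g_iy_i=y_i$, and the equation of $X$ has leading form $y_1y_2y_3$.

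Let $p=3$. Choose the $y_i$ to be eigenvectors of $N$. Their characters are permuted by $G$, and they are not all trivial because $N$ is not cyclic. So they are the three nontrivial characters, the $y_i$ are coordinates, and $G$ is monomial. After scaling, an element of $G$ permutes the $y_i$ cyclically, and $X$ is given by $y_1y_2y_3+a\sum y_i^2+b=0$ with $ab\ne0$. So $G$ consists of signed permutations, and Lemma~\ref{lift}(i) applies.

Let $p=2$. Then $N$ translates each $y_i$. If the $y_i$ were coordinates, no translation could preserve the equation. So the three lines are concurrent, and $X$ has an equation $w^2+Aw+B=0$ with $A,B\in\ka[y_1,y_2]$, where $\deg A\leqslant1$ and $\deg B=3$. Smoothness gives $A\ne0$. The involution $w\mapsto w+A$ has class $4A_1$ and commutes with $G$, so it is not in $G$. Thus, after scaling, $N$ acts on $(y_1,y_2)$ as the group of translations by $\F_2^2$, and adds affine functions to $w$.

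The $\ka N$-module $\la1,y_1,y_2,y_1y_2\ra$ is free, so it contains an element $m$ such that $w'=w+m$ is invariant. In the new equation $w'^2+Aw'+B'=0$ the coefficients are invariant. So $A$ is constant, and $B'=B+m^2+Am$ is quadratic in $u_i=y_i^2+y_i$. It contains $u_1u_2$, because its cubic part in $y_1,y_2$ is that of $B$. Hence $X/N$ is birational to a smooth quadric. The group $G$ preserves $\la1,u_1,u_2,w'\ra$, which is the $N$-invariant part of $\ka w+\ka[y_1,y_2]_{\leqslant2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{DP3}]
We use induction on $|G|$. We may assume that $G$ is wild, so $p$ is $2$ or $3$. Let $N$ be a minimal normal subgroup. By Lemma~\ref{DP3two} and Remark~\ref{rigid} we may assume that $N$ is non-abelian, or is a $3$-group without elements of class $A_2$.

In the first case $N$ is $\AG_5$, $\AG_6$ or $\mathrm{PSU}_4(2)$, so it contains an element $g$ of order $5$. The centralizer of $g$ in $W(E_6)$ is generated by $g$ and an element of class $A_1$. Hence the centralizer of $G$ in the \'etale group $\Aut(\XX)$ is trivial. Apply Lemma~\ref{finite}. For $\ell=2,5$ take a Sylow subgroup. For $\ell=3$ take the normalizer of a Sylow subgroup, which is a proper subgroup of order greater than $3$.

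Consider the second case. If a group $\CG_3^2$ without elements of class $A_2$ has $a$ subgroups of class $3A_2$, then its invariants in $K_X^\perp$ have rank $(6-6a)/9$. So $a=1$. The same count gives $a=1$ for $\CG_3^3$, which is absurd, since some $\CG_3^2$ would then have $a=0$. Thus $|N|=3$, and we may assume that $N$ has class $2A_2$.

If $p=2$, then the construction of \cite[Lemma 6.1]{Tr} applies, because $N$ is tame. Namely, $X/N$ is a del Pezzo surface of degree $1$ with three $A_2$-points. The two plane sections given by the nontrivial eigenvectors of $N$ become disjoint $(-1)$-curves on its resolution, and each $(-2)$-curve meets one of them. Their contraction is a smooth cubic surface. The group $G/N$ has even order, and we use induction.

Let $p=3$. The normalizer of $N$ in $W(E_6)$ preserves the subsystem $A_2$ of invariant roots, so it lies in $\SG_3\times(\SG_3\wr\CG_2)$. Hence the Sylow $3$-subgroup of $G$ is normal and elementary abelian. If it is larger than $N$, then its unique subgroup of class $3A_2$ is normal in $G$. Otherwise $G/N$ is a nontrivial $2$-group. In the coordinates of Remark~\ref{inv3} the equation of $X$ is a combination of $n,v,r,rt,1,t,t^2,t^3$. It involves $n$, since $X$ is smooth. So $X/N$ is birational to a cubic surface in the coordinates $v,r,t$, on which $G/N$ acts by affine maps. Apply Corollary~\ref{invol}.
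\end{proof}

\section{Del Pezzo surfaces of degree $2$}

Here $X$ is a quartic in $\PP(1,1,1,2)$ with coordinates $x,y,z,w$. Let $\gamma$ be the Geiser involution. If $\gamma\in G$, then $X/G$ is good, since $X/\la\gamma\ra=\PP^2$. So we assume that $G$ acts faithfully on $\PP^2$.

By \cite[Section 4]{DM24} there are no wild groups for $p\geqslant5$. For $p=3$ the primes dividing $|G|$ are among $2,3,7$, and $G$ is $\PSL_2(\F_7)$, $\mathrm{SU}_3(3)$, a monomial group, or a subgroup of $\kk^2\rtimes\GL_2(\kk)$. For $p=2$ the group $\Aut(\XX)/\la\gamma\ra$ is an elementary abelian $2$-group, $\CG_3$, $\CG_6$, $\CG_9$ or $\SG_3$ by \cite{DM25}.

\begin{proposition}\label{DP2}
Let $d=2$, and let $G$ be wild. If $X/G$ is not good, then either $|G|=p\leqslant3$, or $\ka$ is imperfect, $p=2$, and $G$ is $\CG_2^2$ or $\SG_3$.
\end{proposition}

This follows from the next two lemmas.

\begin{lemma}
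If $p=3$ and $G$ is wild of order greater than $3$, then $X/G$ is good.
\end{lemma}

\begin{proof}
Write $X$ as $w^2=F(x,y,z)$. Both simple groups in the list contain a subgroup of order $21$, which has only one invariant quartic up to a scalar. For $\PSL_2(\F_7)$ the module $V$ is projective, so it lifts to $\Lambda$. Then $F$ is proportional to the reduction of the Klein quartic, and Lemma~\ref{lift}(i) applies.

For $\mathrm{SU}_3(3)$ we have $\F_9\subset\ka$, and $V$ is the natural module. Put $H_i=\sum_jx_j^{3^{2i+1}+1}$ and $D=\det(x_j^{9^i})_{0\leqslant i,j\leqslant2}$. Then $F$ is proportional to $H_0$. The field of invariants of $\mathrm U_3(3)$ is $\ka(H_0,H_1,H_2)$ by \cite{CK}, and that of $G$ is obtained by adjoining $D$. Multiplying the matrices of $D$ and $D^3$ gives
$$D^4=\det\begin{pmatrix}H_0&H_1&H_2\\H_0^3&H_0^9&H_1^9\\H_1^3&H_0^{27}&H_0^{81}\end{pmatrix},$$
so $H_2\in\ka(H_0,H_1,D)$. Hence $\ka(X)^G$ is the degree zero part of $\ka(w,H_1,D)$, which is rational.

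In the other cases $G$ has an abelian minimal normal subgroup $N$, by Remark~\ref{noscalar}. If $N$ is a $7$-group, use Remark~\ref{rigid}. If $N\cong\CG_2^2$, then its involutions are conjugate in $G$, so $N$ acts by even sign changes of $x,y,z$ and fixes $w$. Then $X/N$ is a smooth quadric in $x^2,y^2,z^2,w$.

Suppose that $G$ has a nontrivial normal subgroup $T$ consisting of transvections. They have a common centre or a common axis. A quartic invariant under translations in two independent directions contains the line at infinity, so the centre is common. Let $z\mapsto z+x$ belong to $T$. Then $F=(z^3-x^2z)\,l(x,y)+f_4(x,y)$ with $l\ne0$, and $|T|=3$. So $X/T$ is birational to $\PP(1,1,2)$ with coordinates $x,y,w$, and Lemma~\ref{ruled}(ii) applies. From now on assume that there is no such $T$.

Let $N\cong\CG_2$. Then $G$ preserves $\la x,y\ra$ and $\la z\ra$, and $F=az^4+z^2f_2(x,y)+f_4(x,y)$, where $f_4$ has distinct roots. The elements of order $3$ generate a normal subgroup $N'\subset\SL_2$ permuting these roots. It is not $\CG_3$ by our assumption, so it is $\SL_2(\F_3)$. Its invariants in $x,y$ are generated in degrees $4$ and $6$, say by $f_4$ and $f_6$. Thus $f_2=0$, and $X/N'$ is birational to the affine plane with coordinates $f_6/z^6$ and $w/z^2$, on which $G$ acts diagonally.

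Finally, let $N$ be a $3$-group. It contains an element $g$ with a single Jordan block. In the coordinates of Remark~\ref{inv3}, after a shift of $v$, the surface $X/\la g\ra$ is given by
$$w^2=av^2+f(r),\qquad\deg f=3,$$
where $a\ne0$ by smoothness. The normalizer of $\la g\ra$ in $G$ acts by $(v,w,r)\mapsto(\pm v,\pm w,r+c)$. Such a map of order $3$ is induced by a transvection $z\mapsto z+cx$. These transvections form a normal subgroup of $G$, because $G$ preserves the unique $N$-invariant flag. So there are none. Hence $N=\la g\ra$ and $G/N$ is a nontrivial $2$-group. Apply Corollary~\ref{invol}.
\end{proof}

\begin{lemma}\label{DP2two}
Let $p=2$, and let $G$ be wild of order greater than $2$. If $X/G$ is not good, then $\ka$ is imperfect and $G$ is $\CG_2^2$ or $\SG_3$.
\end{lemma}

\begin{proof}
Write $X$ as $w^2+Aw=B$. An involution $g\ne\gamma$ acts on $V$ as a transvection $z\mapsto z+x$. It fixes $A=w+\gamma w$, and sends $w$ to $w+Q$ with $Q$ invariant. Restricting to $x=0$, we see that $x$ divides $Q$ or $Q+A$. Call $g$ a \emph{reflection} if $x$ divides $Q$. So $g$ or $g\gamma$ is a reflection.

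For a reflection we have $Q=x\,l(x,y)$, and replacing $w$ by $w+zl$ makes $w$ invariant. Then $A$ and $B$ are polynomials in $x$, $y$ and $z^2+xz$. The form $A$ involves $z^2+xz$, since otherwise $X$ is singular over $x=y=0$. In particular, $g\gamma$ is not a reflection. Adding a form in $x,y$ to $w$, we obtain
\begin{equation}\label{chat}
w^2+Aw+cA^2=f_4(x,y).
\end{equation}
Here $f_4$ has distinct roots by smoothness, and $x,y,A,w$ generate the invariants of $g$.

If $G\cong\CG_6$, then we can choose these coordinates so that $\CG_3$ scales only $y$. The equation is linear in $y^3$, and for $x=1$ the surface $X/\CG_3$ is the $(z,w)$-plane. Lemma~\ref{ruled}(ii) applies with $K=\ka(z)$.

Let $G$ be elementary abelian, and take a reflection $g\in G\times\la\gamma\ra$. An element $h\in G$ fixes $x$ and $A$, adds a multiple of $x$ to $y$, and adds a $g$-invariant form to $w$. By \eqref{chat} we have $hw=w$ or $hw=w+A$, and $h$ preserves $f_4$. The subgroup $G_0$ fixing $w$ has index at most $2$, and its involutions are reflections. So we may assume that $g\in G_0$. Put $x=1$. If $G_0$ contains a subgroup $N\ni g$ of order $4$, then $X/N$ is the smooth quadric $w^2+Aw+cA^2=f_2(s)$, where $s=y^2+by$ for some $b\ne0$. Otherwise $G\cong\CG_2^2$, and after scaling $y$ it contains $(y,w)\mapsto(y+1,w+A)$. In the coordinates $A$, $s=y^2+y$ and $W=w+yA$ the quotient is
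\begin{equation}\label{four}
W^2+AW+(c+s)A^2=b_2s^2+b_1s+b_0.
\end{equation}
If $\ka$ is perfect, then the substitution $W\mapsto W+\sqrt{b_2}\,s$ makes this linear in $s$. So $X/G$ is $\ka$-rational.

Let $G\cong\SG_3$, and let $G'\cong\SG_3$ be generated by the reflections in $G\times\la\gamma\ra$. Then $V$ is the permutation module. Its invariants are generated by a linear form, which we set equal to $1$, and by the coefficients $q,D$ of the polynomial $T^3+qT+D$ whose roots are permuted. Averaging over $\CG_3$ makes $w$ invariant under $G'$. The form $A$ involves $q$, because it does not vanish at the centre of a reflection. So we may write
\begin{equation}\label{S3X}
w^2+Aw=bD+c_0+c_1A+c_2A^2,\qquad A=q+a_0,
\end{equation}
with $b\ne0$ by smoothness. If $G=G'$, we solve for $D$, and $X/G$ is $\ka$-rational. Otherwise let $\delta$ be a root of the quadratic resolvent $\delta^2+\delta=1+q^3/D^2$. Transpositions of $G$ add $1$ to both $\delta$ and $w/A$. In the coordinates $W=w/A+\delta$, $r=1/A$ and $s=qA/D$ the quotient is
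\begin{equation}\label{S3Y}
W^2+W=(c_0+a_0s^2)r^2+(s^2+c_1+a_0b/s)r+b/s+c_2+1.
\end{equation}
If $\ka$ is perfect, then $W\mapsto W+(\sqrt{c_0}+\sqrt{a_0}\,s)r$ makes this linear in $r$. So $X/G$ is $\ka$-rational.
\end{proof}

\section{Del Pezzo surfaces of degree $1$}

The surface $X$ is given in $\PP(1,1,2,3)$ by
$$t^2+(a_1z+a_3)t=z^3+a_2z^2+a_4z+a_6,$$
where $a_i$ is a form of degree $i$ in $x,y$. The generic member of $|-K_X|$ is an elliptic curve, with origin at the base point. If a nontrivial subgroup of $G$ acts trivially on $|-K_X|$, then the quotient of this curve by the kernel has genus zero, and Lemma~\ref{ruled}(ii) applies. So we assume that $G$ acts faithfully on $|-K_X|$.

\begin{proposition}\label{DP1}
Let $d=1$, and let $G$ be wild. If $X/G$ is not good, then $|G|=p\leqslant3$.
\end{proposition}

We start with a wild analogue of \cite[Lemma 3.5]{Tr}.

\begin{lemma}\label{DP1inv}
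Let $p=2$, and let an involution $g$ act on $V$ by $y\mapsto y+x$. Then $z$ and $t$ can be chosen invariant. For $x=1$ and $u=y^2+y$ the quotient is given by
\begin{equation}\label{cub}
t^2+l(z,u)\,t=f(z,u),\qquad\deg l\leqslant1,\quad\deg f=3,
\end{equation}
where the leading form $f_3$ of $f$ has distinct roots. The closure of \eqref{cub} in $\PP^3$ is smooth, and the centralizer of $g$ acts on it. The trace of $g$ on $K_X^\perp$ is zero.
\end{lemma}

\begin{proof}
On the integral Weierstrass curve $E=\{x=0\}$, an automorphism of order at most $2$ fixing the origin is $\pm1$. So the invariant form $gz-z$ is divisible by $x$, and thus equals $\lambda x^2$. Replace $z$ by $z+\lambda xy$. The Bertini involution $t\mapsto t+a_1z+a_3$ is central, so $a_1$ and $a_3$ are now invariant. They have odd degree, so they are divisible by $x$. Hence $-1$, and therefore $g$, acts trivially on $E$. Thus $gt=t+xQ$ with $Q$ invariant, and we replace $t$ by $t+yQ$. This gives \eqref{cub}.

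A multiple root of $f_3$ would give a singular point of $X$ with $x=t=0$. So the cubic has three distinct lines at infinity, and it is smooth at their common point because of the term $t^2$. Its affine part is smooth, since $g$ acts freely on $X\setminus E$. Its coordinates span $H^0(X,-3K_X)^g$, so the centralizer acts on it. Finally, the rank of the $g$-invariant part of $\operatorname{Pic}(\XX\setminus E)$ is the geometric Picard rank of the affine cubic, which is $7-3=4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{DP1}]
Let $p$ be odd, and take $a_1=a_3=0$. By Remark~\ref{noscalar} we have $G=P\rtimes\CG_m$. Let $N\subset P$ be generated by $y\mapsto y+x$, and put $u=y^p-x^{p-1}y$. The coordinate $t$ is $P$-invariant. We can choose $z$ to be $N$-invariant: for $p\geqslant5$ take $a_2=0$, and for $p=3$ use that $S^2V$ is a free $\ka N$-module. Then $a_i\in\ka[x,u]$, and some $a_i$ involves $u$ because $X$ is smooth. So $p\leqslant5$. For $p=5$ the equation is linear in $u$. Hence $P=N$, and $X/P$ is birational to the $(z,t)$-plane with a diagonal action.

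For $p=3$, smoothness at $(0:1:0:0)$ forces $a_6$ to involve $u^2$. Putting $x=1$ and completing the square, we write $X/N$ as
$$t^2=av^2+f(z),\qquad a\ne0,\quad\deg f=3,$$
where $1,z,v,t$ span $H^0(X,-3K_X)^N$. If $P\ne N$, then $P/N$ translates $z$ and $v$, so by the equation it fixes $v$. Then $H^0(X,-3K_X)^P=\la1,v,t\ra$ maps $X/P$ birationally and equivariantly to $\PP^2$. If $P=N\ne G$, then $m=2$, and Corollary~\ref{invol} applies.

Let $p=2$. The group $G$ preserves the root of $a_1$ or, if $a_1=0$, the divisor of $a_3\ne0$. So $G$ is $\SG_3$ or $P\rtimes\CG_m$. In the first case Lemma~\ref{DP1inv} and averaging over $\CG_3$ make $z$ and $t$ invariant. The invariants in $x,y$ are generated by forms $q$ and $D$ of degrees $2$ and $3$. So $X/G$ is given by $F_2(t,D)=F_3(z,q)$, for forms $F_i$ of degree $i$. This expresses $D^2/q^3$ through $t/D$ and $z/q$, and $X/G$ is $\ka$-rational.

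If $G=P$ and $|P|\geqslant4$, apply Lemma~\ref{DP1inv} and Proposition~\ref{DP3}. Let $m>1$. All involutions have trace zero on the lattice $K_X^\perp$ of rank $8$, so $|P|\leqslant8$. An element of order $7$ would lift to characteristic zero, contradicting \cite[Theorem 3.3]{Tr}. Hence $G\cong\AG_4$.

Write $P=\la g,h\ra$ and use \eqref{cub}. The element $h$ adds a nonzero constant to $u$, and by the proof of Lemma~\ref{DP1inv} it adds a constant to $z$. Adding a multiple of $u$ to $z$, we get $H^0(X,-2K_X)^P=\la1,z\ra$. So $K=\ka(z)$ is $G$-stable. Also $l\in K^*$, since $l$ is $P$-invariant. If $f$ involved $u^3$, then \eqref{cub} would be an elliptic curve over $K$ with an involution fixing the origin and moving $u$, which is impossible. So $f=b_2u^2+b_1u+b_0$, and $b_2$ has degree exactly one in $z$ because $f_3$ has distinct roots. Hence $b_1^2+l^2b_2\ne0$, and \eqref{cub} is a smooth conic over $K$ with one geometric point at infinity. By Lemma~\ref{ruled}(i), the image of this point in the quotient by $h$ is a $K$-point. It is $G$-invariant, so Lemma~\ref{ruled}(ii) applies.
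\end{proof}

\section{Examples}

We give affine equations. Unless stated otherwise, $X$ is the corresponding double cover of $\PP^1\times\PP^1$, cubic surface, quartic in $\PP(1,1,1,2)$, or sextic in $\PP(1,1,2,3)$. In each case smoothness follows from the Jacobian criterion.

\begin{example}[tame groups]\label{extame}
Let $\ka$ be the perfect closure of $\ka_0(a,b,c)$, where $\ka_0$ is algebraically closed and $p$ does not divide $|G|$. Let $\omega$ and $i$ be roots of unity of orders $3$ and $4$. Put $\sigma=x^2/y^2$ and $\delta=\sigma-1/\sigma$. In each row below the functions $s,u,v$ generate $\ka(X)^G$, and they satisfy the equation of a conic over $\ka(s)$. For $d=1$ the weights of $x,y,w$ are $1,2,3$.

{\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{longtable}{|c|l|l|l|}
\hline
$G$ & Generators & $s,\ u,\ v$ & Conic\\ \hline
\multicolumn{4}{|l|}{$d=4$: \ $w^2=ax^2y^2+x^2+y^2+b$}\\ \hline
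$\CG_2$ & $(-x,-y,w)$ & $x^2,\ y/x,\ w$ & $v^2=s(as+1)u^2+s+b$\\
$\CG_4$ & $(y,-x,w)$ & $x/y-y/x,\ x^2+y^2,\ w$ & $v^2=au^2/(s^2+4)+u+b$\\ \hline
\multicolumn{4}{|l|}{$d=4$: \ $x^2=z^2+u^2+a$, \ $y^2=z^2+bu^2+c$ \ in $\PP^4$}\\ \hline
$\CG_2^2$ & even sign changes of $x,y,z$ & $\frac{z^2}{u^2+a},\ u,\ \frac{xyz}{u^2+a}$ & $v^2=s(s+1)((s+b)u^2+as+c)$\\ \hline
\multicolumn{4}{|l|}{$d=3$ and $d=2$: \ $w^2+w+a=x^3+y^3+bxyw$}\\ \hline
$\CG_3$ & $(\omega x,\omega^2y,w)$ & $x^2/y,\ xy,\ w$ & $v^2+v+a=su+u^2/s+buv$\\ \hline
\multicolumn{4}{|l|}{$d=2$: \ $w^2=x^4+bx^2y^2+y^4+a$}\\ \hline
$\CG_2$ & $(-x,-y,w)$ & $x/y,\ 1/y^2,\ wu$ & $v^2=au^2+s^4+bs^2+1$\\
$\CG_2^2$ & $(-x,-y,w)$, $(-x,y,-w)$ & $\sigma,\ 1/y^2,\ w/(xy)$ & $sv^2=au^2+s^2+bs+1$\\
$\CG_4$ & $(ix,-iy,w)$ & $\sigma,\ 1/(xy),\ wu$ & $v^2=au^2+s+b+1/s$\\
$\DG_8$ & $(ix,-iy,w)$, $(y,x,-w)$ & $\sigma+1/\sigma,\ 1/(xy),\ wu/\delta$ & $(s^2-4)v^2=au^2+s+b$\\
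$Q_8$ & $(ix,-iy,w)$, $(y,-x,w)$ & $\sigma+1/\sigma,\ 1/(xy\delta),\ wu$ & $(s^2-4)(v^2-au^2)=s+b$\\ \hline
\multicolumn{4}{|l|}{$d=2$: \ $w^2=x^3+y^3+bx^2y^2+a$}\\ \hline
$\SG_3$ & $(\omega x,\omega^2y,w)$, $(y,x,-w)$ & $\frac{wxy}{x^3-y^3},\ xy,\ \frac{x^3+y^3}{xy}$ & $s^2(v^2-4u)=bu^2+uv+a$\\ \hline
\multicolumn{4}{|l|}{$d=1$: \ $aw^2=x^4y+y^3-y+b$}\\ \hline
$\CG_2$ & $(-x,y,w)$ & $y,\ x^2,\ w$ & $av^2=su^2+s^3-s+b$\\ \hline
\multicolumn{4}{|l|}{$d=1$: \ $w^2+(x^3+1)w+a(x^3+1)^2=y^3+1$}\\ \hline
$\CG_3$ & $(\omega x,y,w)$ & $y,\ x^3+1,\ w$ & $v^2+uv+au^2=s^3+1$\\ \hline
\multicolumn{4}{|l|}{$d=1$: \ $w^2=a(x^6+1)+y^3$}\\ \hline
$\CG_6$ & $(-\omega x,\omega y,w)$ & $y^2/x^2,\ x^4/y,\ w$ & $v^2=asu^2+s^2u+a$\\ \hline
\end{longtable}}

The third conic is ramified at $s=0,-1,-b,-c/a,\infty$. The conic for $\SG_3$ has class $(a,16s^6-4abs^2-a)$. It is ramified at the six roots, where $a=16s^6/(1+4bs^2)$ is not a square. Computing residues shows that each of the other conics is ramified at four geometric points; for the fourth conic it is enough to check this at $b=0$. So none of these quotients is $\ka$-rational, by Theorem~\ref{Isk}. For trivial $G$ take the generic del Pezzo surface of degree $d\leqslant4$, on which the Galois group acts as the full Weyl group.

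Finally, replace the ground field by the perfect closure of the function field of $X/G$. This provides a smooth point. The residues and the Galois action do not change, because the old field is algebraically closed in the new one.
\end{example}

\begin{example}[wild groups over $\F_3$]\label{ex3}
The surface $v^2+w^2+r^3+r^2=1$ has the smooth point $(v,w,r)=(0,1,0)$. As a conic bundle over the $r$-line it is ramified at infinity and at a point of degree $3$, so it is not $\F_3$-rational. It is a quotient by $\CG_3$ in each degree $d\leqslant3$. For $d=2$ substitute $v$ and $r$ from Remark~\ref{inv3}. For $d=3$ substitute in addition $w=t+r$. For $d=1$ substitute $r=z$ and $v=y^3-y+z$, and let $\CG_3$ translate $y$.
\end{example}

For $p=2$ we denote by $[f,g)$ the Brauer class of the conic $X^2+XY+fY^2=gZ^2$. It depends only on the form $f\,dg/g$, it is additive in this form, and $[g,g)=[h^2+h,g)=0$. It is ramified at a simple zero of $g$ if $f$ is regular there and its value is not of the form $h^2+h$. The conic $W^2+W=f_2r^2+f_1r+f_0$ has class $[f_0,f_2+f_1^2)$.

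\begin{example}[wild groups over $\F_2$]\label{ex2}
For $d=2$ take $w^2+uw+u^2=y^3+y+1$ with $u=z^2+z$, and the involution $z\mapsto z+1$. For $d=1$ take $w^2+w=zu^2+(z^2+1)u+z^3$ with $u=y^2+y$, and the involution $y\mapsto y+1$. The quotients have smooth points with $u=0$. Their classes are $[1,y^3+y+1)$ and $[z^3,z^4+z+1)$. The first is ramified at infinity and at the point of degree $3$, and the second is ramified at the point of degree $4$. So neither quotient is $\F_2$-rational.
\end{example}

Over imperfect fields we replace Theorem~\ref{Isk} by the standard Brauer group obstruction.

\begin{lemma}\label{Brauer}
Let $\ka(Y)$ be the function field of a conic over $\ka(s)$ with class $\alpha+\beta$, where $\alpha,\beta\notin\Br(\ka)$. Assume that at each point of $\PP^1_\ka$ one of $\alpha,\beta$ comes from the Brauer group of the local ring. Then $Y$ is not $\ka$-rational.
\end{lemma}

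\begin{proof}
Over $\ka(Y)$ we have $\alpha=-\beta$, so this class extends over every discrete valuation ring of $\ka(Y)/\ka$. If $Y\approx\PP^2_\ka$, then by purity it lies in $\Br(\PP^2_\ka)=\Br(\ka)$. The kernel of $\Br\ka(s)\to\Br\ka(Y)$ is generated by $\alpha+\beta$, so $\alpha$ or $\beta$ would be constant.
\end{proof}

\begin{example}[wild groups over $\ka=\F_2(a)$]\label{eximp}
The classes $[s,a)$ and $[s+1,a)$ extend over $\A^1_\ka$. They are not constant, since their values at $0$ and $1$ differ by $[1,a)\ne0$. In (1)--(3) the second summand extends over infinity and is ramified at a finite point. So Lemma~\ref{Brauer} shows that the quotient is not $\ka$-rational.

(1) Let $d=4$ and let $X$ be $w^2+w=a(x^2+x)(y^2+y)+a$. Let $\CG_2$ act by $(x+1,y+1,w+1)$. In the coordinates $s=x^2+x$, $r=x+y$, $W=w+x$ the quotient is
$$W^2+W=as(r^2+r)+f+a,\qquad f=as^2+s.$$
Its class is $[f+a,af)=[s,a)+[a,f)$, and $[a,f)$ is ramified at $s=0$. The class vanishes at $s=a$, which gives a smooth $\ka$-point.

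(2) On the same surface let $\CG_4$ act by $(y,x+1,w)$. In the coordinates $s=x^2+x+y^2+y$ and $r=x^2+x+(x+y)s$ the quotient is $w^2+w=a(r^2+rs+s^3+1)$. It has the smooth point $(s,r,w)=(0,1,0)$. Its class is
$$[as^3+a,\ a+a^2s^2)=[s,a)+\Big[\frac{s+a}{1+as^2},\ a\Big).$$
It is ramified at $as^2=1$, where the residue field is $\F_2(s)$ and the residue is $s+s^{-2}$.

(3) Let $d=2$ and let $X$ be $w^2+Aw+A^2=as(s+e)$, where $s=y^2+y$, $A=z^2+z+as$ and $e=a^2+a$. Let $\CG_2^2$ be generated by $z\mapsto z+1$ and $(y,w)\mapsto(y+1,w+A)$. The quotient \eqref{four} has a smooth point at the origin. Its class is
$$[s+1,as(s+e))=[s+1,a)+[1,s(s+e)),$$
and the second summand is ramified at $s=0$.

(4) Let $d=2$ and $G\cong\SG_3$, with $G\ne G'$ in the notation of Lemma~\ref{DP2two}. For $c_1=0$ the surface \eqref{S3X} is smooth if $a_0b\ne0$ and $c_0\ne a_0b^2$. Take $a_0=c_0=1/b=1+a+1/a$ and $c_1=c_2=0$. The class of \eqref{S3Y} is
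$$\big[1+b/s,\ (1+s^2)(1+as^2)(1+s^2/a)\big)=\alpha_a+\alpha_{1/a},$$
where
$$\alpha_\lambda=[1+b/s,\ 1+\lambda s^2)=\Big[\frac{\lambda s(s+b)}{1+\lambda s^2},\ \lambda\Big).$$
The class $\alpha_\lambda$ extends over all points except $\lambda s^2=1$. There its residue is $1+s/(1+s^2+s^4)\in\F_2(s)$. This is not of the form $h^2+h$, since it equals $1$ at $s=0$. So Lemma~\ref{Brauer} applies. The fibre over $s=b$ is a smooth split conic, and its general $\ka$-point is a smooth point of $X/G$.
\end{example}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{wild}]
By Theorem~\ref{Trep} we may assume $p>0$ in the first assertion. Let $(d,G)$ be non-exceptional over $\ka$. If $G$ is tame, then $(d,G)$ is not exceptional in characteristic zero, so $X/G$ is good by Lemma~\ref{lift}(ii). If $G$ is wild, then $X/G$ is good by Propositions~\ref{high}, \ref{DP4}, \ref{DP3}, \ref{DP2} and~\ref{DP1}. So $X/G$ is $\ka$-rational by Lemma~\ref{spec}(i).

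The converse is given by Examples~\ref{extame}, \ref{ex3}, \ref{ex2} and~\ref{eximp}. The corollary is read off from Table~\ref{tab}.
\end{proof}

\begin{remark}
Trepalin's theorem also restricts the fixed curves of a group with non-rational quotient. These restrictions remain valid for tame groups over any field. Indeed, the generic fibre of a lift has a quotient that is not good, by Lemma~\ref{spec}(ii), and the fixed schemes of tame automorphisms are smooth and proper over $\Lambda$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{odd}]
Let $G\ne1$, and regularize its action on a $G$-minimal $\ka$-rational surface $X$. The $\ka$-points of $X/G$ are dense if $\ka$ is infinite, and a smooth projective model has a $\ka$-point if $\ka$ is finite. So it suffices to show that $X/G$ is good. For a del Pezzo surface this was shown above.

Otherwise $X$ is a conic bundle with $K_X^2\ne5,6,7$ by \cite{Isk79}. The components of each singular fibre are exchanged by an element of $G\times\operatorname{Gal}(\kk/\ka)$. They are then also exchanged by its $|G|$-th power, which lies in the Galois group. Since $X$ is $\ka$-rational, Theorem~\ref{Isk} gives $K_X^2=8$. So either $\XX\cong\PP^1\times\PP^1$, or the negative section is invariant. Apply Proposition~\ref{high} or Lemma~\ref{ruled}(ii).
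\end{proof}

\end{document}
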